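\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bn}{\mathbf n}
\title{Detection of Moving Rigid Solids of Unknown Number and Shape in a Perfect Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Finitely many rigid solids move in a potential fluid filling $\R^d$, $d\ge2$. The velocity of the fluid, or only its pressure gradient, is recorded in a small open set during a short time. We prove that, for almost every motion, this record determines the number of the solids, their shapes and their trajectories. Here ``almost every'' means that the property holds for an arbitrary motion once almost any polynomial drift is added to it. No convexity, analyticity or smallness is assumed, and no initial position is given.

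Some motions have to be excluded: a ball whose center wanders on a sphere produces the same flow as a continuum of other solids.

Finally, for one solid whose shape is not of a special type, we obtain an explicit criterion. The motion is always recovered, and so is the shape as soon as the velocities seen from the solid span a translation.
\end{abstract}

\section{Introduction}
\subsection{History}
The lateral line of a fish responds to the velocity and to the pressure gradient of the water around it. How much can such a passive and local sensor learn about the bodies moving nearby? For potential flows, the studies \cite{SBH,BWY} explain how some geometric information can be read from the first multipoles. Uniqueness theorems are scarcer.

Conca, Cumsille, Ortega and Rosier \cite{CCOR} recovered the position and the velocity of a disk from one boundary measurement. Our starting point is the article \cite{CMM} of Conca, Malik and Munnier on one planar solid of known shape. It shows that the potential at one instant determines the position and the velocity for some shapes, such as ellipses, and not for others. It also shows that measurements over a time interval give the trajectory when both the shape and the initial position are known. Munnier and Ramdani \cite{MR} reconstruct several small disks from the Dirichlet-to-Neumann map. For a Stokes fluid, Conca, Schwindt and Takahashi \cite{CST} identify the shape and the initial position of one convex body. We are not aware of an earlier uniqueness theorem for moving solids of unknown shape in a potential flow.

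For a fixed obstacle, one classically compares two candidates through an energy identity in the region between them, an idea due to Schiffer (see \cite[Section 5.1]{CK}). This fails for moving solids, because a wrong shape may be compensated by a wrong velocity. For instance, two concentric balls with suitable speeds create the same flow at a given instant.

\subsection{Problem settings}
\subsubsection*{Solids and motions}
Let $d\ge2$. A \emph{solid} is the closure of a bounded connected open subset of $\R^d$, with $C^\infty$ boundary and connected complement. A \emph{moving system} on an open interval $I$ is a disjoint union
\[
\cS(t)=g_1(t)\cS_1\cup\dots\cup g_m(t)\cS_m\qquad(t\in I),
\]
where $m\ge1$, the $\cS_k$ are solids and the $g_k$ are $C^\infty$ curves of orientation-preserving isometries. No equation of motion is imposed, so the solids may be free, towed or propelled. The fluid fills the connected set $\cF(t):=\R^d\setminus\cS(t)$, and we write $\cF:=\{(t,x):x\in\cF(t)\}$. The Lie algebra of rigid velocity fields is denoted by $\fe$ and its dimension by $\kappa:=d(d+1)/2$.

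\subsubsection*{Fluid dynamics}
Let $v_k(t)\in\fe$ be the Eulerian velocity of the $k$-th solid. The velocity of the fluid is $\nabla\varphi$, where
\[
\Delta\varphi=0\ \text{ in }\cF(t),\qquad \partial_{\bn}\varphi=v_k\cdot\bn\ \text{ on }g_k(t)\partial\cS_k,\qquad \varphi\to0\ \text{ at infinity}.
\]
By standard elliptic theory, $\varphi$ is smooth in $(t,x)$ up to the boundary. The flux through each solid is zero, so $\varphi=O(|x|^{1-d})$. The pressure is $p=-\partial_t\varphi-\frac12|\nabla\varphi|^2$.

We say that a vector field $u(t,x)$ \emph{carries} a hypersurface of space-time if $\partial_t+u$ is tangent to it. The boundary condition says that $\nabla\varphi$ carries $\partial\cF$.

\subsubsection*{Measurements}
Let $\cS$ and $\cS'$ be moving systems on an interval $J$; primes will refer to the second one. Let $\mathcal O$ be a nonempty open set which lies, for all $t\in J$, in the unbounded component of $\cF(t)\cap\cF'(t)$. The systems give the \emph{same velocity measurements} if $\nabla\varphi=\nabla\varphi'$ on $J\times\mathcal O$ for some such $\mathcal O$. They give the \emph{same pressure measurements} if $\nabla p=\nabla p'$ there. By analyticity in $x$, these conditions imply respectively $\varphi=\varphi'$ and $p=p'$ near infinity.

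\subsection{Main results}
\begin{defn}[Detectability]
A moving system $\cS$ on $I$ is \emph{detectable} if the following holds for every open interval $J\subset I$. Any moving system $\cS'$ on $J$ giving the same velocity measurements as $\cS$, or the same pressure measurements, satisfies $\cS'(t)=\cS(t)$ for all $t\in J$.
\end{defn}

Nothing is known in advance about $\cS'$, not even the number of its solids. We begin with an obstruction. A \emph{solid of revolution} is one that is invariant under all the isometries fixing a line pointwise.

\begin{theorem}\label{th:counter}
Consider either a solid of revolution in $\R^d$ rotating in an arbitrary way about a fixed point of its axis, or any planar solid rotating about a fixed point. Then a continuum of pairwise non-congruent moving solids generate the same potential near infinity at all times.
\end{theorem}

This covers a ball whose center describes any smooth curve on a sphere. Our main result is that such failures are negligible, whatever the solids. Let $\cP_N$ be the space of polynomial maps $a:\R\to\R^d$ of degree at most $N$, with its Lebesgue measure. Put
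\[
N_d:=d-1+\binom{d+3}{4},\qquad\text{so that } N_2=6,\quad N_3=17 .
\]

\begin{theorem}[Detection]\label{th:main}
Let $\cS$ be any moving system in $\R^d$ and let $N\ge N_d$. For almost every $a\in\cP_N$, the moving system
\[
t\longmapsto\cS(t)+\int_0^t a(s)\,ds
\]
is detectable.
\end{theorem}

This is genericity in the spirit of prevalence \cite{HSY}. The drift can be arbitrarily small, and it leaves the orientations and the relative positions of the solids unchanged. Seen from the drifting frame, the solids follow the given motion $\cS(t)$ in a uniform current $-a(t)$. Thus almost every such current reveals them, even if some or all of them are at rest.

The proof has three steps. First, the flows produced by the $d$ translations generate a Lie algebra which, at most points, has the jets of all divergence-free fields. Next, we deduce that a piece of hypersurface can be carried rigidly by the flow of a generic $a$ only if it is carried by the flows of all the drifts. Finally, we compare candidates for two \emph{different} drifts. Subtracting the two flows eliminates the unknown velocities and makes an energy identity available again.

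For one solid, an explicit criterion can replace genericity. Given a solid $\cS_0$ and $V\in\fe$, let $\Phi(V)$ be the germ at infinity of the potential of $\cS_0$ moving with velocity $V$. A field $X\in\fe$ acts on germs by $X\xi:=X\cdot\nabla\xi$. We call $\cS_0$ \emph{special} if there are nonzero $V,X\in\fe$ such that the germs $X^k\Phi(V)$, $k\ge0$, span a finite-dimensional space. Balls are special, and so are solids of revolution in $\R^3$.

\begin{theorem}[Tracking]\label{th:track}
Let $\cS(t)=g(t)\cS_0$, $t\in I$, where the solid $\cS_0$ is not special. Let $V(t)\in\fe$ be its velocity in its own frame, and assume that $V$ does not vanish identically on any subinterval. Let $\cS'$ be a single moving solid giving the same velocity measurements on $I$. Then $g(t)^{-1}\cS'(t)$ does not depend on $t$. If moreover the linear span of $V(I)$ contains a nonzero translation, then $\cS'=\cS$.
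\end{theorem}

The last condition holds whenever the span has dimension greater than $d(d-1)/2$. In the plane it fails only for rotations about a fixed point, so it is also necessary there, by Theorem~\ref{th:counter}.

\begin{prop}\label{pr:ell}
Ellipses that are not disks, and ellipsoids of $\R^3$ with three distinct axes, are not special.
\end{prop}

\subsection{Outline of the paper}
Theorem~\ref{th:counter} is proved in Section~\ref{s:counter}. Section~\ref{s:pot} describes the potential and reduces pressure measurements to velocity measurements. The three steps of the proof of Theorem~\ref{th:main} occupy Sections~\ref{s:lie}, \ref{s:patch} and~\ref{s:main}. Section~\ref{s:track} deals with a single solid, and Section~\ref{s:concl} lists what remains open.

\section{Examples of Non-detectable Motions}\label{s:counter}
We prove Theorem~\ref{th:counter}. Take the fixed point as the origin and work in the frame of the solid. It is enough to find arbitrarily large solids, containing the given one, whose boundary is tangent to $\nabla\varphi-V$ for all the velocities $V$ under consideration. Such a solid, given the same motion, has for potential the restriction of $\varphi$.

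\subsubsection*{Planar solids}
We use level sets of the stream function, as in \cite[Section 2]{CMM}. Let $\varphi$ correspond to $V=x^\perp$, and write $\nabla\varphi=(\nabla\psi)^\perp$ with $\psi\to0$ at infinity. Then $\nabla\varphi-V$ is tangent to the level sets of $|x|^2/2-\psi$. All the sufficiently high level sets are smooth closed curves around the solid.

\subsubsection*{Solids of revolution}
Let the axis be $\R e_1$ and put $\varrho:=|x-x_1e_1|$. A rotation field vanishing on the axis is tangent to every hypersurface of revolution and has zero potential. So we may assume that $V=x_1\eta-(\eta\cdot x)e_1$ with $\eta\perp e_1$. By linearity and symmetry, the multipole expansion has the form
\[
\varphi=(\eta\cdot x)f(x_1,\varrho),
\]
where $f$ is independent of $\eta$, smooth and even in $\varrho$, with $f=O(|x|^{-d})$ and $\nabla f=O(|x|^{-d-1})$. The components of $\nabla\varphi-V$ in the coordinates $(x_1,\varrho)$ are $\varrho^{-1}(\eta\cdot x)W$, where
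\[
W:=(\varrho+\varrho\,\partial_1f,\ -x_1+f+\varrho\,\partial_\varrho f)=(\varrho,-x_1)+O(|x|^{-d}).
\]
For large $R$, the orbit of $W$ through $(-R,0)$ turns monotonically about the origin and reaches the positive $x_1$-axis. The reflection $\varrho\mapsto-\varrho$ maps orbits to orbits and reverses time. Hence this orbit is closed, and it is the polar graph of a smooth even function. Revolving it about the axis gives the boundary of a solid with the required property for all $\eta$. \qed

\section{The Potential}\label{s:pot}
\subsection{Expansion at infinity}
We use the following facts, for which we refer to \cite[Chapter 5]{ABR}. The polynomial $|x|^2$ is irreducible over $\R$ and divides no nonzero harmonic polynomial. A potential is, near infinity, a convergent sum of terms $H(x)|x|^{2-d-2l}$, with $H$ a homogeneous harmonic polynomial of degree $l\ge1$. Such a term is a nonzero constant times $H(\partial)E$, where $E$ is the fundamental solution of the Laplacian. Consequently, for a homogeneous polynomial $q$, the function $q(\partial)E$ vanishes off the origin only if $|x|^2$ divides $q$.

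The \emph{dipole moment} $D$ of $\varphi$ is defined by $\varphi=-D\cdot x\,|x|^{-d}+O(|x|^{-d})$. Let $\varphi_i(t)$ be the potential obtained when all the solids of $\cS(t)$ translate with velocity $e_i$, and let $M(t)e_i$ be its dipole moment. Green's formula for $\varphi_i$ and $x_j$ gives
\begin{equation}\label{eq:M}
|\mathbf S^{d-1}|\,M_{ij}=|\cS(t)|\,\delta_{ij}+\int_{\cF(t)}\nabla\varphi_i\cdot\nabla\varphi_j .
\end{equation}
So $M(t)$ is symmetric and positive definite.

\subsection{The drifting frame}\label{ss:frame}
From now until the end of Section~\ref{s:main}, we fix $\cS$, its potential $\varphi_0$ and $N\ge N_d$. For $a\in\cP_N$, put $r(t):=\int_0^ta$. The potential of $\cS+r$, evaluated at $x+r(t)$, is $\varphi_0+\sum a_i\varphi_i$. In the frame moving with $r$, the solids occupy $\cS(t)$ and the fluid has velocity $u^a:=\nabla\phi^a$, where
\[
\phi^a:=\phi_0+\sum_{i=1}^d a_i(t)\phi_i,\qquad \phi_0:=\varphi_0,\qquad \phi_i:=\varphi_i-x_i\quad(1\le i\le d).
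\]
We set $u_i:=\nabla\phi_i$. Note that $\partial_{\bn}\phi_i=0$ on $\partial\cF(t)$ for $i\ge1$.

A moving system $\cS'$ on a subinterval of $I$ \emph{explains} $a$ if there is a function $\phi'$ on $\cF'$ with the following properties: it is smooth up to the boundary, harmonic in $x$, equal to $\phi^a$ near infinity, and $\nabla\phi'$ carries $\partial\cF'$. The system $\cS$ explains every $a$. If a system gives the same velocity measurements as $\cS+r$, then its translate by $-r$ explains $a$.

\subsection{From the pressure to the velocity}
\begin{lemma}\label{le:press}
For almost every $a\in\cP_N$, any system giving the same pressure measurements as $\cS+r$ on an interval also gives the same velocity measurements.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\varphi'$ be the potentials of $\cS+r$ and of the other system. Put $\delta:=\varphi-\varphi'$ and $\sigma:=\varphi+\varphi'$. Near infinity,
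\begin{equation}\label{eq:bern}
\partial_t\delta+\tfrac12\nabla\delta\cdot\nabla\sigma=0,
\end{equation}
so $\nabla\delta\cdot\nabla\sigma$ is harmonic. Suppose that $\delta(t)\ne0$ for some $t$, hence for all $t$ in an interval $J$. We show that the dipole moment $D(t)$ of $\varphi$ stays on an affine line for $t\in J$.

Let $d\ge3$ and suppose $\sigma(t)\neq0$ for some $t\in J$. Write the leading terms of $\delta$ and $\sigma$ as $H_1|x|^{-\alpha_1}$ and $H_2|x|^{-\alpha_2}$, with $\alpha_k=2\deg H_k+d-2$. The scalar product of their gradients is $Q\,|x|^{-\alpha_1-\alpha_2-2}$, where
\[
Q=|x|^2\,\nabla H_1\cdot\nabla H_2+\tfrac{d-2}{2}(\alpha_1+\alpha_2)H_1H_2 .
\]
Since $|x|^2$ does not divide $H_1H_2$, we have $Q\ne0$. This scalar product is then the leading term of a harmonic function, so it is harmonic. Its Kelvin transform $|x|^dQ$ must therefore be a harmonic polynomial. But it is not a polynomial if $d$ is odd, and it is divisible by $|x|^2$ if $d$ is even. Thus $\sigma=0$ on $J$, and \eqref{eq:bern} shows that $\varphi=\delta/2$ does not depend on $t$.

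Let $d=2$. Write $\delta=\Re F_1$ and $\sigma=\Re F_2$, with $F_1,F_2$ holomorphic and vanishing at infinity. Then $0=\Delta(\nabla\delta\cdot\nabla\sigma)=4\Re(F_1''\overline{F_2''})$. So the meromorphic function $F_2''/F_1''$ is an imaginary constant $i\lambda(t)$, and $F_2=i\lambda(t)F_1$. Hence $\nabla\delta\cdot\nabla\sigma=0$, and $F_1$ does not depend on $t$. As $\varphi=\frac12\Re((1+i\lambda(t))F_1)$, the claim follows.

Now $D(t)=D_0(t)+M(t)a(t)$, where $D_0$ does not depend on $a$ and $M(t)$ is invertible. For three distinct rational times, the three values of $D$ are collinear only when $a$ belongs to a proper algebraic subset of $\cP_N$. The union of these subsets is a null set.
\end{proof}

\section{The Lie Algebra of the Translation Flows}\label{s:lie}
In this section the time is frozen, and $\cL$ is the Lie algebra generated by $u_1,\dots,u_d$. Its elements are analytic and divergence-free. We call a point \emph{regular} if the $4$-jets of the elements of $\cL$ at this point fill the space of $4$-jets of divergence-free fields.

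\begin{prop}\label{pr:lie}
There are regular points outside every ball.
\end{prop}

\begin{proof}
Each element of $\cL$ has an expansion at infinity in homogeneous fields. Let $\cL^0$ be the span of the leading terms. The bracket of two leading terms is either zero or a leading term, so $\cL^0$ is a Lie algebra of analytic fields on $\R^d\setminus\{0\}$. It contains the constants, because $u_i=-e_i+O(|x|^{-d})$. It is therefore stable under partial derivatives.

\emph{Step 1. The algebra $\cL^0$ contains either (i) a field $\nabla h$, with $h\neq0$ harmonic and homogeneous of negative degree, or (ii) all the fields $|x|^{-2d-4}\Omega x$ with $\Omega$ skew-symmetric.}

We have
\[
[u_i,u_j]=\nabla h_{ij}+[\nabla\varphi_i,\nabla\varphi_j],\qquad h_{ij}:=\partial_j\varphi_i-\partial_i\varphi_j,
\]
and the last bracket is $O(|x|^{-2d-1})$. If some $\nabla h_{ij}$ has a nonzero term of degree greater than $-2d-1$, then (i) holds.

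Otherwise, the term of degree $-d$ of $h_{ij}$ vanishes for all $i,j$. This term is $d\,|x|^{-d-2}\big((Mx)_ix_j-(Mx)_jx_i\big)$, so $M=c\,\mathrm{Id}$, with $c>0$ by \eqref{eq:M}. Put $w_i:=\nabla(x_i|x|^{-d})=|x|^{-d}e_i-d\,x_i|x|^{-d-2}x$. Since $\partial_iw_j=\partial_jw_i$ and $x\cdot\nabla w_j=-d\,w_j$,
\[
[w_i,w_j]=d^2|x|^{-d-2}(x_iw_j-x_jw_i)=d^2|x|^{-2d-2}(x_ie_j-x_je_i).
\]
For $i\ne j$, the term of degree $-2d-1$ of $[u_i,u_j]$ is $c^2[w_i,w_j]$ plus a harmonic field. Its Laplacian is a nonzero multiple of $|x|^{-2d-4}(x_ie_j-x_je_i)$. So this term is nonzero, it is the leading term, and its Laplacian belongs to $\cL^0$. This gives (ii).

\emph{Step 2. The jets of $\cL^0$.} We use a graded argument from Cartan's theory of transitive Lie algebras (see \cite{SS}). Fix $x_0\neq0$. Let $\fp_k$ be the space of Taylor terms of degree $k$ at $x_0$ of those $v\in\cL^0$ that are $O(|x-x_0|^k)$. Then
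\[
\fp_0=\R^d,\qquad \fp_1=\{\nabla v(x_0):v\in\cL^0\},\qquad [\fp_1,\fp_k]\subset\fp_k .
\]
If a linear form $\ell$ annihilates $\fp_1$, then all the derivatives of $\ell(\nabla v)$ vanish at $x_0$, for every $v\in\cL^0$. By analyticity, $\fp_1$ therefore contains $\nabla v(x)$ for all $x\ne0$.

We claim that $\fp_1=\mathfrak{sl}_d$. In case (i), write $h=H(\partial)E$. Suppose that a nonzero trace-free symmetric matrix $A$ were orthogonal to all the Hessians of $h$. Then $|x|^2$ would divide $(Ax\cdot x)H$, a product of two nonzero harmonic polynomials, which is impossible. So $\fp_1$ contains all the trace-free symmetric matrices, and these generate $\mathfrak{sl}_d$.

In case (ii), $\fp_1$ contains $\Omega-(2d+4)\Omega\theta\theta^T$ for all unit vectors $\theta$. Averaging in $\theta$ gives $\Omega\in\fp_1$, and then $\Omega\theta\theta^T\in\fp_1$. These are all the matrices $\eta\theta^T$ with $\eta\perp\theta$, and they span $\mathfrak{sl}_d$.

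A nonzero homogeneous field of negative degree has nonzero derivatives of every order, so $\cL^0$ is infinite-dimensional. It thus contains nonzero fields vanishing at $x_0$ to arbitrarily high order. Differentiating them, we get $\fp_k\ne0$ for all $k$. The divergence-free homogeneous polynomial fields of degree $k$ form an irreducible $\mathfrak{sl}_d$-module, by Pieri's rule \cite[\S15.3]{FH}. Hence $\fp_k$ is this whole module, and the $4$-jets of $\cL^0$ at $x_0$ are all the divergence-free $4$-jets.

\emph{Step 3.} Choose finitely many $v\in\cL$ whose leading terms have $4$-jets at $x_0$ spanning this space. If $\nu$ is the degree of the leading term of $v$, then $R^{-\nu}v(R\,\cdot)$ converges to it smoothly near $x_0$ as $R\to\infty$. So $Rx_0$ is regular for large $R$.
\end{proof}

\section{Rigid Patches}\label{s:patch}
\subsection{Generic inputs}
The next lemma is an elementary relative of Sussmann's theorem on universal inputs \cite{Su}.

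\begin{lemma}\label{le:input}
Let $\cM$ be a manifold of dimension at most $N$ and $J$ an open interval. Let $X_0,\dots,X_d$ be vector fields on $\cM$ and $f_0,\dots,f_d$ functions on $\cM$, all depending on $t\in J$ and smooth on $J\times\cM$. Almost every $a\in\cP_N$ has the following property. If $f_0+\sum a_if_i$ vanishes along an integral curve $\gamma$ of $X_0+\sum a_iX_i$, defined on an open subinterval, then $f_1,\dots,f_d$ vanish along $\gamma$.
\end{lemma}

\begin{proof}
If the property fails, then $f_i(t_1,\gamma(t_1))\ne0$ for some rational $t_1$ and some $i\ge1$, say $i=1$. Near $t_1$,
\[
a_1=-\frac{f_0+\sum_{i\ge2}a_if_i}{f_1}(t,\gamma(t)).
\]
Substitute this in the differential equation of $\gamma$ and differentiate repeatedly. This expresses $a_1(t_1),\dots,a_1^{(N)}(t_1)$ as smooth functions of $\gamma(t_1)$ and of the coefficients of $a_2,\dots,a_d$. So $a$ lies in the image of a smooth map, depending only on $t_1$ and $i$, defined on a manifold of dimension at most $N+(d-1)(N+1)<\dim\cP_N$. These countably many images are null sets.
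\end{proof}

Applying the lemma to $(\partial_tf+X_0f,X_1f,\dots,X_df)$ gives a consequence that we shall iterate. For a given smooth $f$ and almost every $a$,
\begin{equation}\label{eq:iter}
f=0\ \text{ along an integral curve}\quad\Longrightarrow\quad X_1f=\dots=X_df=0\ \text{ along it}.
\end{equation}

\subsection{A hypersurface without symmetries}
A field $v$ is \emph{tangent to order three} to a hypersurface at $x_*$ if $v\cdot\bn=O(|x-x_*|^4)$ on the hypersurface.

\begin{lemma}\label{le:parab}
Let $v$ be a smooth field such that $B:=\nabla v(x_*)$ is trace-free, and let $e$ be a unit vector with $Be\cdot e\neq0$. There is a hypersurface through $x_*$, normal to $e$ there, such that $Y+\lambda v$, with $Y\in\fe$ and $\lambda\in\R$, is tangent to it to order three at $x_*$ only if $Y=0$ and $\lambda=0$.
\end{lemma}

\begin{proof}
Take orthonormal coordinates with $x_*=0$ and $e=e_d$; the indices $p,q$ run from $1$ to $d-1$. Let $\Pi$ be the paraboloid $x_d=f:=\frac12\sum k_px_p^2$, where the $k_p$ are distinct and nonzero.

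Assume first that $v=Bx$, and write $Y+\lambda v=b+Ax$. Up to a positive factor, its normal component on $\Pi$ is
\[
b_d+\sum_qA_{dq}x_q+A_{dd}f-\sum_pk_px_p\Big(b_p+\sum_qA_{pq}x_q+A_{pd}f\Big).
\]
The terms of degree $0$ to $3$ vanish only if
\[
b_d=0,\quad A_{dp}=k_pb_p,\quad A_{dd}=2A_{pp},\quad k_pA_{pq}+k_qA_{qp}=0\ \ (p\ne q),\quad A_{pd}=0 .
\]
Since $A$ is trace-free, $A_{dd}=0$. But $A_{dd}=\lambda\,Be\cdot e$, so $\lambda=0$. Then $A$ is skew-symmetric, and the relations give $A=0$ and $b=0$.

In general, $v_\varepsilon:=(v(\varepsilon\,\cdot)-v(0))/\varepsilon$ tends to $Bx$ smoothly as $\varepsilon\to0$. The conclusion is an open condition, so it holds for $v_\varepsilon$ and $\Pi$ when $\varepsilon$ is small. After a dilation, it holds for $v$ and $\varepsilon\Pi$.
\end{proof}

\subsection{Patches carried by a generic flow}
A candidate system may be hidden inside the true solids, so we have to work with harmonic continuations of the flow. We call \emph{domain} a product $J\times U$, where $J\subset I$ is an open interval with rational ends, and $U$ is a connected union of a set $\{|x|>R\}$, $R\in\mathbf N$, and of finitely many open balls with rational centers and radii. There are countably many domains.

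We say that $\phi^a$ \emph{extends} to $J\times U$ if some smooth function on $J\times U$, harmonic in $x$, equals $\phi^a$ near infinity. Such an extension is unique. The domain is \emph{admissible} if $\phi^a$ extends to it for every $a\in\cP_N$. In that case $\phi_0,\dots,\phi_d$ extend as well. When we work in an admissible domain, the symbols $\phi_i,u_i,\phi^a,u^a$ denote these extensions.

A \emph{rigid patch} is a set $\Gamma=\{(t,g(t)y):t\in J',\ y\in\Gamma_0\}$. Here $J'$ is an open interval, $g$ is a smooth curve of isometries, and $\Gamma_0$ is a smooth hypersurface, not necessarily closed. We put $\Gamma(t):=g(t)\Gamma_0$.

\begin{prop}\label{pr:patch}
Let $J\times U$ be admissible. For almost every $a\in\cP_N$, any rigid patch $\Gamma\subset J\times U$ carried by $u^a$ is carried by $u^b$ for all $b\in\cP_N$.
\end{prop}

\begin{proof}
We must prove that $u_1(t),\dots,u_d(t)$ are tangent to $\Gamma(t)$. Let $\cL(t)$ be the Lie algebra that they generate on $U$. Let $\Xi$ be the set of $(t,x)\in J\times U$ such that $x$ is not regular for $\cL(t)$. It is the common zero set of a countable family $\mathcal D$ of determinants, formed with the $4$-jets of iterated brackets of the $u_i$. These determinants are smooth in $(t,x)$ and analytic in $x$. By Proposition~\ref{pr:lie}, for each $t$ one of them is not identically zero on $U$.

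\emph{Step 1. For almost every $a$, each rigid patch carried by $u^a$ lies in $\Xi$.}

Near any of its points, a hypersurface is a graph over one of the $d$ coordinate hyperplanes. It suffices to treat graphs $x_d=f(x_1,\dots,x_{d-1})$. Let $\cM$ be the manifold of $4$-jets of such graphs at points of $U$. Its coordinates are the point and the derivatives of $f$ of orders $1$ to $4$, so it is connected and has dimension $N_d$.

The flow of a field $v$ on $U$ moves hypersurfaces, and thus defines the prolonged field $\hat v$ on $\cM$ (see \cite[\S2.3]{Ol}). The map $v\mapsto\hat v$ is a Lie algebra homomorphism. The value of $\hat v$ at a jet based at $x$ depends only on the $4$-jet of $v$ at $x$. The prolongations of divergence-free fields span every tangent space of $\cM$. Indeed, the constant fields move the base point, and the field $P(x_1,\dots,x_{d-1})e_d$ adds multiples of an arbitrary polynomial $P$ to $f$.

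Let $\ell(v)$ be the $3$-jet, at the base point, of the function $v_d-\sum_pv_p\partial_pf$ on the graph. This is a vector-valued function on $\cM$, linear in $v$, and analytic if $v$ is. Let $Y_1,\dots,Y_\kappa$ be a basis of $\fe$, and let $\mu(v)$ be any minor of size $\kappa+1$ of the matrix
\[
\big[\,\ell(Y_1),\dots,\ell(Y_\kappa),\ell(v)\,\big].
\]
It is linear in $v$. We discard the null set given by Lemma~\ref{le:input} for $X_i=\hat u_i$ and $f_i=\mu(u_i)$. We also discard the null sets given by \eqref{eq:iter} for the countably many functions
\begin{equation}\label{eq:words}
\hat u_{i_1}\cdots\hat u_{i_s}\,\mu(u_1),\qquad s\ge0,\quad 1\le i_1,\dots,i_s\le d .
\end{equation}
We do this for all the minors.

Let $\Gamma$ be carried by $u^a$ and let $(t_0,x_0)\in\Gamma$. Follow the fluid particle through this point, and let $j(t)$ be the $4$-jet of $\Gamma(t)$ at the particle. Then $j$ is an integral curve of $\hat u_0+\sum a_i\hat u_i$. If $Y(t)\in\fe$ is the velocity of the patch, then $u^a-Y(t)$ is tangent to $\Gamma(t)$. So $\mu(u_0)+\sum a_i\mu(u_i)=0$ along $j$. By the choice of $a$ and induction on $s$, all the functions \eqref{eq:words} vanish along $j$.

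Suppose that $(t_0,x_0)\notin\Xi$, and freeze the time at $t_0$. The prolongations of $\cL(t_0)$ span the tangent space of $\cM$ at $j(t_0)$. Any product of such prolongations, applied to $\mu(u_1)$, is a linear combination of the functions \eqref{eq:words}. So $\mu(u_1)$ vanishes to infinite order at $j(t_0)$, and by analyticity it vanishes on all of $\cM$. This holds for every minor.

However, $u_1$ is not constant, so the symmetric trace-free matrix $B=\nabla u_1(x_*)$ is nonzero at some $x_*\in U$. Choose a unit vector $e$ with $Be\cdot e\ne0$ and $e\cdot e_d\ne0$. Lemma~\ref{le:parab} then provides a point of $\cM$ where some minor $\mu(u_1)$ is nonzero. This contradiction proves Step 1.

\emph{Step 2. Patches inside $\Xi$.} We discard in addition the null sets given by \eqref{eq:iter} on the manifold $U$, for $X_i=u_i$ and for all the functions $\partial_x^\alpha F$ with $F\in\mathcal D$.

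Let $\Gamma\subset\Xi$ be carried by $u^a$. Let $\Gamma'$ be a nonempty relatively open subset of $\Gamma$, and $(t_0,x_0)\in\Gamma'$. Choose $F\in\mathcal D$ with $F(t_0,\cdot)\not\equiv0$. It vanishes on $\Gamma'$, but one of its $x$-derivatives is nonzero at $(t_0,x_0)$. Hence some $f=\partial_x^\alpha F$ vanishes on $\Gamma'$ while $\nabla f\neq0$ at some point of $\Gamma'$. The trajectory of $u^a$ through this point stays in $\Gamma'$ for a while, so $u_i\cdot\nabla f=0$ there by \eqref{eq:iter}. Thus $u_1,\dots,u_d$ are tangent to $\Gamma(t)$ at a dense set of points of $\Gamma$, hence everywhere.
\end{proof}

\section{Detection: General Case}\label{s:main}
\subsection{The fluid common to two systems}
Let $\cS'$ and $\cS''$ be moving systems on the same interval. Let $G(t)$ be the unbounded component of $\cF'(t)\cap\cF''(t)$. A point $(t,x)\in\cF'\cap\partial\cF''$ is \emph{exposed} if $x$ is the end of a path coming from infinity whose other points lie in $G(t)$. The set $G(t)$ may be very irregular, so we use transport instead of integration by parts.

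\begin{lemma}\label{le:transport}
Let $u$ be a divergence-free field on $\cF'$, smooth up to the boundary and bounded on compact time intervals. Assume that $u$ carries $\partial\cF'$, and that it carries $\partial\cF''$ near every exposed point. Then
\[
\frac{d}{dt}\int_{G(t)}\chi=\int_{G(t)}u\cdot\nabla\chi\qquad\text{for all }\chi\in C_c^\infty(\R^d).
\]
\end{lemma}

\begin{proof}
The flow $\Psi_{t,s}$ of $u$ is a volume-preserving diffeomorphism from $\cF'(s)$ onto $\cF'(t)$. It suffices to show that $\Psi_{t,s}G(s)\subset G(t)$ for all $s,t$. Equality then follows by exchanging $s$ and $t$, and we differentiate $\int_{G(s)}\chi\circ\Psi_{t,s}$.

Join a point of $G(s)$ to infinity by a path $c$ in $G(s)$. We claim that $\Psi_{t,s}c$ never meets $\cS''(t)$. Suppose that it does, say for some $t>s$. Since $u$ is bounded, only a compact part of $c$ is involved, and there is a first such time $t_1>s$. Coming from infinity along $\Psi_{t_1,s}c$, let $x_1$ be the first point of $\cS''(t_1)$ that we meet. Then $(t_1,x_1)$ is exposed, so $u$ carries $\partial\cF''$ near it. The trajectory through this point therefore lies on $\partial\cF''$ slightly before $t_1$, which contradicts the choice of $t_1$.
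\end{proof}

For each domain, the set of $a$ such that $\phi^a$ extends to it is an affine subspace of $\cP_N$, possibly empty. It is a null set unless the domain is admissible. Together with Proposition~\ref{pr:patch}, this shows that almost every $a\in\cP_N$ has the two properties below, in which case we call it \emph{generic}.
\begin{itemize}
\item[(G1)] Every domain to which $\phi^a$ extends is admissible.
\item[(G2)] In every admissible domain, a rigid patch carried by $u^a$ is carried by all the $u^b$.
\end{itemize}

\begin{prop}\label{pr:two}
Let $a$ and $b$ be generic. Assume that, on the same interval, $\cS'$ explains $a$ with the function $\phi'$, and $\cS''$ explains $b$ with the function $\phi''$. Then, at every time,
\begin{equation}\label{eq:weak}
\int_{G(t)}\nabla(\phi'-\phi'')\cdot\nabla\chi=0\qquad\text{for all }\chi\in C_c^\infty(\R^d).
\end{equation}
\end{prop}

\begin{proof}
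We check that Lemma~\ref{le:transport} applies to $u=\nabla\phi'$. Let $(t_1,x_1)$ be exposed. The corresponding path, including its end $x_1$, lies in $\cF'(t_1)$. So there is a domain $J\times U\subset\cF'$ with $t_1\in J$ and with $U$ containing the path. The function $\phi'$ extends $\phi^a$ to this domain, which is therefore admissible by (G1).

We compare $\phi''$ with the extension of $\phi^b$ to $J\times U$. Take a ball $\beta\subset U$ centered at $x_1$, so small that $\beta\cap\cF''(t)$ is connected for $t$ near $t_1$. For $t$ near $t_1$, an initial part of the path joins infinity to $\beta$ within $U\cap\cF''(t)$. By unique continuation, $\phi^b=\phi''$ on $\beta\cap\cF''(t)$. So, near $(t_1,x_1)$, the boundary $\partial\cF''$ is a rigid patch carried by $u^b$. By (G2) for $b$, it is also carried by $u^a=\nabla\phi'$.

Lemma~\ref{le:transport} now gives $\frac{d}{dt}\int_{G(t)}\chi=\int_{G(t)}\nabla\phi'\cdot\nabla\chi$. Exchanging the two systems gives the same identity with $\phi''$, and we subtract.
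\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
By Lemma~\ref{le:press} and Subsection~\ref{ss:frame}, it is enough to prove that only countably many generic $a$ are explained, on some subinterval, by a system different from $\cS$.

For all $a,b\in\cP_N$, the function $\phi^a-\phi^b$ has zero normal derivative on $\partial\cF(t)$. Hence
\begin{equation}\label{eq:true}
\int_{\cF(t)}\nabla(\phi^a-\phi^b)\cdot\nabla\chi=0\qquad\text{for all }\chi\in C_c^\infty(\R^d).
\end{equation}
Its gradient tends to $b(t)-a(t)$ at infinity.

\subsubsection*{A candidate cannot protrude}
Let $\cS'$ explain a generic $a$, and fix a time $t$. Choose a generic $b$ with $b(t)\ne a(t)$, and apply Proposition~\ref{pr:two} with $\cS''=\cS$. Here $G(t)\subset\cF(t)$, and $\phi'-\phi''$ coincides on $G(t)$ with $\psi:=\phi^a-\phi^b$. Subtracting \eqref{eq:weak} from \eqref{eq:true}, we get
\[
\int_{\cF(t)\setminus G(t)}\nabla\psi\cdot\nabla\chi=0 .
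\]
The set $\cF(t)\setminus G(t)$ is bounded and $\psi$ is smooth up to $\partial\cF(t)$, so we may take $\chi=\psi$ near this set. Thus $\nabla\psi=0$ almost everywhere on it. Since $\psi$ is harmonic and not constant in $\cF(t)$, the set has measure zero. It contains $\cF(t)\cap\cS'(t)$, which has interior points unless it is empty. We conclude that
\begin{equation}\label{eq:inside}
\cS'(t)\subset\cS(t)\qquad\text{for all }t .
\end{equation}

\subsubsection*{Hidden candidates}
Suppose that the inclusion \eqref{eq:inside} is strict at some time. Then $\cF'$ meets the interior of $\cS$ at that time. As $\cF'(t)$ is connected, there is a domain $J\times U\subset\cF'$ such that $U$ meets the interior of $\cS(t)$ for every $t\in J$. We attach one such domain to $a$.

We claim that two distinct generic drifts $a,b$ cannot have the same domain attached to them. Otherwise, let $\cS'$ and $\cS''$ be the corresponding systems, and pick $t\in J$ with $a(t)\ne b(t)$. By \eqref{eq:inside}, the set $G(t)$ contains $\cF(t)$, and it also contains $U$. The function $\psi:=\phi'-\phi''$ is harmonic in $G(t)$ and equals $\phi^a-\phi^b$ in $\cF(t)$. Subtracting \eqref{eq:true} from \eqref{eq:weak} gives
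\[
\int_{G(t)\cap\cS(t)}\nabla\psi\cdot\nabla\chi=0 .
\]
Each of $\phi'$ and $\phi''$ is the restriction of a smooth function on $\R^d$, so we may again take $\chi=\psi$ on this bounded set. Therefore $\nabla\psi=0$ on the nonempty open set $U\cap\operatorname{int}\cS(t)$, and then on all of $G(t)$. This contradicts $a(t)\ne b(t)$.

There are countably many domains, so the theorem is proved. \qed

\section{Tracking}\label{s:track}
We shall use Gabber's theorem \cite{Ga} in the following form. Let $\mathfrak g$ be a finite-dimensional real Lie algebra, and $\mathcal E$ a $\mathfrak g$-module generated by a finite-dimensional subspace $W$. Let $\mathcal E_k$ be the span of the products of at most $k$ elements of $\mathfrak g$ applied to $W$. Then $\operatorname{gr}\mathcal E:=\bigoplus\mathcal E_k/\mathcal E_{k-1}$ is a module over the symmetric algebra of $\mathfrak g$, and the radical of its annihilator is closed under the Poisson bracket. Its use to obtain finite-dimensionality is modeled on \cite{Fe}.

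\subsubsection*{Proof of Theorem~\ref{th:track}}
Write $\cS'(t)=g'(t)\cS_0'$. Put $h:=g^{-1}g'$, $X:=\partial_th\circ h^{-1}\in\fe$ and $\xi(t):=\Phi(V(t))$. We first prove that $X\equiv0$.

Suppose that $X\neq0$ on an interval. Let $s\ge1$ be the largest integer such that $V,\dot V,\dots,V^{(s-1)}$ are independent at some time of this interval. On a subinterval $J$ around that time, $V$ solves a linear differential equation of order $s$. So the span $L\ne0$ of its derivatives at $t$ does not depend on $t\in J$. Let $W:=\Phi(L)$, let $\mathfrak g\subset\fe$ be the Lie algebra generated by $X(J)$, and let $\mathcal E$ be the $\mathfrak g$-module of germs generated by $W$.

The germ $\xi(t)\circ h(t)$ is a potential of the fixed solid $\cS_0'$, so it stays in a space of dimension at most $\kappa$. Its $k$-th time derivative is $((\partial_t+X)^k\xi)\circ h$. The germs $(\partial_t+X)^k\xi$, $0\le k\le\kappa$, are therefore linearly dependent at each time. Since $(\partial_t+X)^k\xi\in X^k\xi+\mathcal E_{k-1}$, we get $X^k\xi\in\mathcal E_{k-1}$ for some $k\le\kappa$ depending on $t$. Hence
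\[
X(t)^\kappa\,\xi(t)=0\quad\text{in }\operatorname{gr}\mathcal E\qquad(t\in J).
\]
Differentiate this identity in $t$, multiply by $X(t)$, and repeat. We obtain $X(t)^{\kappa+j}\xi^{(j)}(t)=0$ in $\operatorname{gr}\mathcal E$ for all $j$. The $\xi^{(j)}(t)$ span $W$, so a power of $X(t)$ annihilates $\operatorname{gr}\mathcal E$.

By Gabber's theorem, the radical of the annihilator contains all of $\mathfrak g$. The finitely generated module $\operatorname{gr}\mathcal E$ is then finite-dimensional, and so is $\mathcal E$. This makes $\cS_0$ special, a contradiction. Thus $h$ is constant, which is the first assertion.

Replacing $\cS_0'$ by $h\cS_0'$, we may assume that $g'=g$. By linearity, $\cS_0$ and $\cS_0'$ have the same potential near infinity for every velocity in the span of $V(I)$. Let $w\ne0$ be a translation in this span. Subtracting $w\cdot x$ from the two potentials gives nonconstant harmonic functions $\psi$ on $\cF_0:=\R^d\setminus\cS_0$ and $\psi'$ on $\R^d\setminus\cS_0'$. Each has zero normal derivative on the boundary of its domain. They agree on the unbounded component $G$ of the common exterior.

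Apply Lemma~\ref{le:transport} to the two solids at rest, with $u=\nabla\psi$. It gives $\int_G\nabla\psi\cdot\nabla\chi=0$, and hence $\int_{\cF_0\setminus G}\nabla\psi\cdot\nabla\chi=0$. As in the proof of \eqref{eq:inside}, we get $\cS_0'\subset\cS_0$. The reverse inclusion follows by symmetry. \qed

\subsubsection*{Proof of Proposition~\ref{pr:ell}}
Let $\mathcal N$ be the exterior Newtonian potential of the homogeneous solid, and let $V\ne0$. The classical formulas give $\Phi(V)=Y\mathcal N$ for some nonzero $Y\in\fe$; see \cite[\S\S114--115]{La} for $d=3$, and \cite[Section 5]{CMM} for $d=2$.

Choose the principal axes as coordinates, with the shortest along $e_d$. By MacLaurin's theorem (see \cite{KL}), $\mathcal N$ is the potential of a measure $\omega$ with density $c\sqrt{1-Q}$ on the focal set $K=\{x_d=0,\ Q\le1\}$. Here $Q$ is a positive definite quadratic form in $x_1,\dots,x_{d-1}$. The set $K$ is a segment or a non-circular elliptic disk, so the flow of a nonzero element of $\fe$ cannot preserve it.

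The locally integrable function $Y\mathcal N$ is the potential of the distribution $Y\omega$. If $Y\omega$ vanished on a nonempty relatively open part of $K$, then $Y$ would be tangent to $\{x_d=0\}$ and to the level sets of $Q$, and would preserve $K$. So the support of $Y\omega$ is exactly $K$.

Suppose that the germs $X^kY\mathcal N$ span a finite-dimensional space. This space contains $(Y\mathcal N)\circ e^{sX}$ for all $s$, and all its elements extend harmonically to $\R^d\setminus K$. But $(Y\mathcal N)\circ e^{sX}$ is the potential of a distribution with support $e^{-sX}K$, and the complement of $K\cup e^{-sX}K$ is connected and of full measure. Therefore $e^{-sX}K\subset K$ for all $s$, and $X=0$. \qed

\section{Conclusion}\label{s:concl}
For almost every motion, a local and passive measurement of a potential flow determines all the rigid solids immersed in it, in any dimension. Theorem~\ref{th:counter} shows that the word ``almost'' cannot be removed.

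Several questions are left open. The null set in Theorem~\ref{th:main} is not explicit, so the theorem does not decide whether a given motion of several solids, for instance a free motion, is detectable. Theorem~\ref{th:track} applies to given motions, but only for one solid, and we have not classified the special shapes. Stability estimates and the case of a bounded container also remain to be studied.

\end{document}
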